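\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Calabi-Yau covers of symplectic $4$-orbifolds]
{A short proof of the classification of Calabi-Yau covers of symplectic $4$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Chen attached a cyclic Calabi-Yau cover to certain symplectic $4$-orbifolds
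with vanishing canonical class, and showed that the resolution of the cover is a
$T^2$-bundle over $T^2$, an integral homology $K3$ surface, or, for exactly two
types of singular set, a rational homology $T^4$. His proof depends on a long
classification of cyclic actions on symplectic Calabi-Yau $4$-manifolds with
$b_1>0$. We give a short proof which is independent of that classification. The
method is to lift the deck transformations to finite unbranched covers, where
the numbers of fixed points and surfaces are multiplied but the Betti numbers
stay bounded. We also correct one clause in the description of the cover.
\end{abstract}

\maketitle

\section{Introduction and the main results}

The subject of this paper is a class of symplectic $4$-orbifolds introduced by
W. Chen \cite{C3}, and our purpose is to give a short proof of his main theorems
about them. Manifolds and orbifolds are closed and connected unless they are
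local models, and a symplectic $4$-manifold is {\it Calabi-Yau} if its canonical
line bundle is trivial. Throughout, $X$ is an effective symplectic $4$-orbifold,
with underlying space $|X|$, which satisfies the following conditions.
\begin{itemize}
\item[(i)] $c_1(K_X)=0$ in $H^2(|X|;\Q)$.
\item[(ii)] The singular set is a disjoint union of embedded surfaces $\Sigma_i$,
with isotropy of order $m_i>1$, and isolated points $q_j$, with isotropy groups
$G_j\subset U(2)$. We write $H_j:=G_j\cap SU(2)$ and $m_j:=[G_j:H_j]$. Thus $q_j$
is a Du Val point exactly when $m_j=1$.
\item[(iii)] The integer $n:=\lcm\{m_i,m_j\}$ is greater than $1$.
\end{itemize}
An isolated point with isotropy $\Z_p$ has {\it type $(1,b)$} if some generator
acts with eigenvalues $e^{2\pi i/p}$ and $e^{2\pi ib/p}$. A tilde denotes the
minimal symplectic resolution of an orbifold \cite{C1}.

\begin{theorem}\label{t:cover}
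There is a connected symplectic orbifold covering $\pi:Y\to X$ of degree $n$,
with deck group $\Z_n$, such that:
\begin{itemize}
\item[(1)] The singular points of $Y$ are the points over those $q_j$ with
$H_j\neq\{1\}$, and they are Du Val points with isotropy $H_j$.
\item[(2)] $K_Y$ has a nowhere vanishing section $s$ with $g^*s=e^{2\pi i/n}s$
for a generator $g$ of $\Z_n$.
\item[(3)] Over $q_j$ there are $n/m_j$ points, each with stabilizer of order
$m_j$ in $\Z_n$. The points over $\Sigma_i$ have stabilizer of order $m_i$, and
$\pi^{-1}(\Sigma_i)\to\Sigma_i$ is an unbranched covering of degree $n/m_i$. All
other stabilizers are trivial.
\end{itemize}
\end{theorem}

This is Theorem 1.1 of \cite{C3}, with one change. It is asserted there that
$\pi^{-1}(\Sigma_i)$ has $n/m_i$ {\it components}. That assertion is false in
general, as Example \ref{e:count} shows. It follows from (3) if $\Sigma_i$ is a
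sphere or $m_i=n$, and it can be arranged if $b_1(X)>0$ (Remark \ref{r:count}).

The orbifold $Y$ is called the {\it Calabi-Yau cover} of $X$. Its classification,
Theorem 1.2 of \cite{C3}, needs no change, and we prove it for every cover as in
Theorem \ref{t:cover}.

\begin{theorem}\label{t:main}
The resolution $\tilde{Y}$ is Calabi-Yau, and the following hold.
\begin{itemize}
\item[(1)] If $b_1(X)>0$, then every component of the singular set of $X$ is a
torus of self-intersection zero, and $Y=\tilde{Y}$ is a $T^2$-bundle over $T^2$
with symplectic fibers.
\item[(2)] If $b_1(X)=0$, then $Y=\tilde{Y}$ is a rational homology $T^4$ when
the singular set of $X$ is
\begin{itemize}
\item[(a)] nine isolated non-Du Val points with isotropy $\Z_3$, or
\item[(b)] five isolated points with isotropy $\Z_5$, all of type $(1,2)$.
\end{itemize}
For any other singular set, $\tilde{Y}$ is an integral homology $K3$ surface.
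\end{itemize}
\end{theorem}

Cases (a) and (b) correspond to the log Enriques surfaces whose canonical cover
is an abelian surface \cite{Z,Bl}. In \cite{C3}, Theorem \ref{t:main} is deduced
from the two main theorems of \cite{C2} by a further case analysis. Those
theorems use, among other things, the equivariant index of the Dirac operator,
an index inequality for spin orbifolds, the cohomology ring of Calabi-Yau
$4$-manifolds with $b_1=4$ \cite{RS}, and a homological classification of
configurations of symplectic spheres in rational surfaces. We know of no other
proof; the recent paper \cite{JP} takes the theorem as an input.

None of these results is used here. Our proof rests on one observation. If a
Calabi-Yau $4$-manifold has $b_1>0$, then it has finite covers of arbitrarily
large degree, and by the theorem of Bauer and Li they all have $b_2\leq 6$. So
anything that is detected by homology and is multiplied in such covers must be
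absent. This removes the singular points of $Y$ and all fixed surfaces other than
tori. It also removes the isolated fixed points of any deck transformation with
an invariant class in $H^1$. What remains is one signature computation for each
of the primes $3$ and $5$, and a last use of covers to exclude fixed tori in
those two cases.

Several ingredients come from earlier work. The Betti number bounds were applied
to finite covers by Bauer \cite{Ba} and by Friedl and Vidussi \cite{FV}, and Jo
and Park \cite{JP} use them to bound the number of exceptional spheres in covers
of orbifolds. Studying fixed points through lifts is the basic idea of Nielsen
theory. Theorem \ref{t:cover} is the usual index one cover, and our proof is a
condensed form of the one in \cite{C3}. The trigonometric inequality in Step 1
of Proposition \ref{p:fix} appears in \cite[Lemma 2.2]{C2}, and the plan of
pulling back a pseudoholomorphic ruling to obtain the torus bundle is also from
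\cite{C2}. What is new is the proof of Proposition \ref{p:fix} by lifting, and
the reduction of Theorem \ref{t:main} to it.

\vspace{2mm}

Both theorems are proved in Section 2. Section 3, which the proofs do not need,
deals with the number of components of $\pi^{-1}(\Sigma_i)$.

\section{Proof of the main theorems}

Theorem \ref{t:cover} needs two known results.

\begin{itemize}
\item[(A)] (\cite[Theorem 1.5 and Proposition 3.2]{C1}) The resolution
$\tilde{X}$ is a symplectic $4$-manifold, obtained from $|X|$ by replacing a cone
neighborhood of each $q_j$ with its minimal resolution. Each $\Sigma_i$ becomes a
symplectic surface $B_i$, the exceptional spheres $F_{j,k}$ are symplectic, and
$$
c_1(K_{\tilde{X}})=-\sum_i\Big(1-\frac{1}{m_i}\Big)B_i-\sum_{j,k}a_{j,k}F_{j,k}.
$$
Here $a_{j,k}\geq 0$, and for given $j$ the $a_{j,k}$ all vanish only if $m_j=1$.
\item[(B)] (Liu \cite{Liu}, Ohta and Ono \cite{OO}) A symplectic $4$-manifold with
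$c_1(K)\cdot[\omega]<0$ is obtained by blowing up $k\geq 0$ points in $\C\P^2$ or
in an $\s^2$-bundle with symplectic fibers over a surface.
\end{itemize}

\begin{lemma}\label{l:section}
Let $E$ be an orbifold complex line bundle over $X$ with $c_1(E)=0$ in
$H^2(|X|;\Q)$. If the isotropy groups act trivially on its fibers, then $E$ has a
nowhere vanishing section.
\end{lemma}

\begin{proof}
As $n>1$, (A) shows that (B) applies to $\tilde{X}$. The cones and their
resolutions are simply connected, so $H_1(|X|;\Z)=H_1(\tilde{X};\Z)$, and this
group is free. Hence $H^2(|X|;\Z)$ has no torsion. The bundle $E$ descends to an
ordinary line bundle on $|X|$ with torsion Chern class, which is therefore
trivial.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:cover}:}

\vspace{2mm}

Identify $\Z_n$ with the group $\mu_n$ of $n$-th roots of unity. An isotropy group
$\Gamma\subset U(2)$ acts on the fiber of $K_X$ by $\det^{-1}$, and
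$\det\Gamma=\mu_m$, where $m$ is $m_i$ along $\Sigma_i$, $m_j$ at $q_j$, and $1$
elsewhere. By Lemma \ref{l:section}, $K_X^n$ has a nowhere vanishing smooth
section $\theta$. Put
$$
Y:=\{v\in K_X \mid v^n=\theta\},
$$
let $\pi$ be the projection, and let $\mu_n$ act by scalar multiplication.

On a ball chart $(U,\Gamma)$ the section $\theta$ has an $n$-th root. Hence
$\pi^{-1}(U/\Gamma)=(U\times\mu_n)/\Gamma$, where $\Gamma$ acts on $\mu_n$ by
$\det^{-1}$. This is a disjoint union of $n/m$ copies of $U/(\Gamma\cap SU(2))$,
each with stabilizer $\mu_m$. So $\pi$ is an orbifold covering, and (1) and (3)
hold, since $\Gamma\cap SU(2)$ is trivial along $\Sigma_i$. Give $Y$ the pulled
back symplectic form. Then $K_Y=\pi^*K_X$, and the section $s(v):=v$ satisfies
(2). Finally, $\mu_n$ permutes the components of $Y$ transitively, and the
stabilizer of a component contains every $\mu_{m_i}$ and $\mu_{m_j}$. These
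subgroups generate $\mu_n$, so $Y$ is connected. \qed

\vspace{2mm}

Theorem \ref{t:main} needs three more known results.

\begin{itemize}
\item[(C)] (Bauer \cite[\S 1]{Ba}, Li \cite{Li}) A Calabi-Yau $4$-manifold is
either an integral homology $K3$ surface of signature $-16$, or it has
$2\leq b_1\leq 4$ and $b_2^+=b_2^-=b_1-1$.
\item[(D)] (McDuff \cite{McD}; see also \cite{W}) Let $W$ be a symplectic
$4$-manifold which is an $\s^2$-bundle over $T^2$ with symplectic fibers. For
every compatible almost complex structure $J$ there is a smooth $\s^2$-fibration
$W\to T^2$ with $J$-holomorphic fibers. ($J$ need not be generic: the fiber class
generates $\pi_2(W)$, so there is no bubbling.)
\item[(E)] (Lefschetz and $G$-signature formulas \cite{AS}) Let $h\neq 1$ be an
orientation-preserving diffeomorphism of finite order of an oriented
$4$-manifold, with oriented fixed surfaces. Write $L(h)$ for its Lefschetz number
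and $\Sign(h):=\operatorname{tr}(h|H^{2,+})-\operatorname{tr}(h|H^{2,-})$. Then
$L(h)=\chi(\Fix h)$ and
$$
\Sign(h)=\sum_C C^2\csc^2\frac{\gamma_C}{2}
-\sum_x\cot\frac{\alpha_x}{2}\cot\frac{\beta_x}{2}.
$$
Here $C$ runs over the fixed surfaces, with normal rotation angles $\gamma_C$,
and $x$ runs over the isolated fixed points, with rotation angles
$\alpha_x,\beta_x$.
\end{itemize}

In the next two statements, $M$ is a Calabi-Yau $4$-manifold with $b_1(M)>0$.
Every connected finite cover of $M$ is another such manifold. By (C), it has
$b_2\leq 6$, and the sum of its Betti numbers is at most $16$. The adjunction
formula reads $C^2=-\chi(C)$ for a symplectic surface $C\subset M$.

\begin{lemma}\label{l:torus}
Let $C\subset M$ be a connected symplectic surface on which some nonzero class
$u\in H^1(M;\Q)$ vanishes. Then $C$ is a torus and $C^2=0$. In particular, $M$
contains no symplectic sphere.
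\end{lemma}

\begin{proof}
We may take $u$ integral and primitive. In the $7$-fold cyclic cover defined by
$u$, the surface $C$ lifts to seven disjoint copies. If $C^2\neq 0$, their
homology classes are linearly independent, contradicting $b_2\leq 6$.
\end{proof}

Call a symplectomorphism $h$ of $M$ of prime order $p$ {\it pure} if the complex
determinant of $dh$ is $e^{2\pi i/p}$ at every fixed point. Its fixed surfaces are
then symplectic, with normal rotation angle $2\pi/p$. At an isolated fixed point
its eigenvalues are $e^{2\pi ia/p}$ and $e^{2\pi ib/p}$, where $0<a,b<p$ and
$a+b\equiv 1\pmod p$. Let $z=z(h)$ be the number of isolated fixed points, and let
$c$ be the sum of the self-intersections of the fixed surfaces. Then (E) becomes
\begin{equation}\label{eq:fix}
L(h)=z-c,\qquad
\Sign(h)=c\,\csc^2\frac{\pi}{p}-\sum_x\cot\frac{a_x\pi}{p}\cot\frac{b_x\pi}{p}.
\end{equation}

We shall lift $h$ as follows. An $h$-invariant surjection $H_1(M;\Z)\to\Z_d$
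defines a connected $d$-fold cover $M'$. Given a point of $M'$ over $\Fix h$,
there is a lift $h'$ of $h$ which fixes it. This lift has order $p$, is pure, and
commutes with the deck group.

\begin{proposition}\label{p:fix}
Let $h$ be a pure symplectomorphism of $M$ of prime order $p$. Every fixed surface
of $h$ is a torus of self-intersection zero. If $h$ has an isolated fixed point,
then $H^1(M;\Q)^h=0$, $b_1(M)=4$, and either
\begin{itemize}
\item[(a)] $p=3$ and $\Fix h$ consists of nine points of type $(1,1)$, or
\item[(b)] $p=5$ and $\Fix h$ consists of five points of type $(1,2)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\Fix h\neq\emptyset$.

\vspace{1mm}

{\bf Step 1: the case $H^1(M;\Q)^h\neq 0$.} Reduce a primitive invariant integral
class modulo an integer $d$ prime to $p$, and form $(M',h')$. On the fiber over a
fixed point of $h$, the lift $h'$ commutes with $\Z_d$, so it acts as a
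translation. The order of this translation divides both $p$ and $d$, so it is
trivial. Thus $\Fix h'$ is the whole preimage of $\Fix h$, and \eqref{eq:fix}
gives
$$
L(h')=d\,L(h),\qquad \Sign(h')=d\,\Sign(h).
$$
The left sides are at most $16$ in absolute value, and $d$ can be arbitrarily
large. Hence $L(h)=\Sign(h)=0$. So $c=z$ and
$$
\sum_x\Big(\csc^2\frac{\pi}{p}-\cot\frac{a_x\pi}{p}\cot\frac{b_x\pi}{p}\Big)=0.
$$
Every term is positive, because $|\cot(a\pi/p)|<\csc(\pi/p)$ for $0<a<p$.
Therefore $z=c=0$. No fixed surface is a sphere, by Lemma \ref{l:torus}, so each
has $C^2\geq 0$. As $c=0$, each is a torus with $C^2=0$.

\vspace{1mm}

{\bf Step 2: the case $H^1(M;\Q)^h=0$.} For any $u\in H^1(M;\Q)$, the class
$\sum_{k=0}^{p-1}(h^k)^*u$ is zero, and on a fixed surface it agrees with $pu$.
So $u$ vanishes on the fixed surfaces. By Lemma \ref{l:torus} they are tori of
self-intersection zero, and $c=0$.

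Assume that $z>0$. Then $p\neq 2$, since $a+b\equiv 1\pmod p$. Moreover,
$H^1(M;\Q)$ is a vector space over $\Q(e^{2\pi i/p})$, so $p-1$ divides $b_1(M)$.
Hence $p=3$ or $5$.

Let $p=3$. All isolated fixed points have $a=b=2$, so $\Sign(h)=-z/3$. The spaces
$H^{2,\pm}$ have the same dimension $r=b_1(M)-1\leq 3$. On each, the trace of $h$
is $r$ or $r-3$, and the latter requires $r\geq 2$. As $\Sign(h)<0$, we get
$\Sign(h)=-3$ and $r\geq 2$. So $z=9$, and $b_1(M)=4$ because it is even.

Let $p=5$, so that $b_1(M)=4$. There are $z_1$ points with $a=b=3$, of type
$(1,1)$, and $z_2$ points with $\{a,b\}=\{2,4\}$, of type $(1,2)$. Since
$\cot^2\frac{3\pi}{5}=1-\frac{2}{\sqrt5}$ and
$\cot\frac{2\pi}{5}\cot\frac{4\pi}{5}=-\frac{1}{\sqrt5}$,
$$
\Sign(h)=-z_1+\frac{2z_1+z_2}{\sqrt5}.
$$
The six-dimensional rational representation $H^2(M;\Q)$ is either trivial or
$\Q^2\oplus\Q(e^{2\pi i/5})$. In the second case $h$ rotates the two $3$-spaces
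$H^{2,\pm}$ through $2\pi/5$ and $4\pi/5$, in some order. Thus $\Sign(h)$ is $0$
or $\pm\sqrt5$. As $\sqrt5$ is irrational and $z>0$, we get $z_1=0$ and $z_2=5$.

\vspace{1mm}

{\bf Step 3: isolated fixed points exclude fixed surfaces.} So far we know, for
every pair $(M,h)$, that $L(h)=z(h)$, and that a nonzero $z(h)$ is determined by
$p$. Suppose that $h$ has $z>0$ isolated fixed points and a fixed surface $C$. We
shall construct a pair with $pz$ isolated fixed points, which is a contradiction.

A group of order $p$ acting on a nonzero $\Z_p$-vector space fixes a nonzero
vector. So $h$ fixes a nonzero element of
$\Hom(H_1(M;\Z)/\text{torsion},\Z_p)$. Let $M'$ be the corresponding cover. By
Step 2, $H_1(C;\Z)$ maps to torsion in $H_1(M;\Z)$, so $C$ lifts to disjoint
copies $C_1,\dots,C_p$. Choose $h'$ to fix $C_1$ pointwise. It commutes with the
deck group, so it fixes $C_2$ pointwise too. Since $b_1(M)=4$, (C) forces $M'$ to
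have the same Betti numbers as $M$. Hence $M'\to M$ is an isomorphism on rational
homology, and
$$
[C_1]=[C_2]\in H_2(M';\Q),\qquad z(h')=L(h')=L(h)=z.
$$

Let $E=\mathcal{O}(C_1)\otimes\mathcal{O}(C_2)^{-1}$. Here $\mathcal{O}(C_k)$ is
the pulled back normal bundle on an invariant tubular neighborhood of $C_k$,
glued to the trivial bundle outside by the tautological section. Then $h'$ acts
on $E$ with order $p$. It acts nontrivially on the fibers over $C_1$, and
trivially on the fibers over the isolated fixed points. The orbifold
$M'/\langle h'\rangle$ satisfies (i)--(iii), and $c_1(E)=0$ rationally. By Lemma
\ref{l:section}, $E^p$ has an invariant nowhere vanishing section $\theta$. So
$$
M'':=\{v\in E\mid v^p=\theta\}
$$
is an unbranched cyclic $p$-fold cover of $M'$, on which $h'$ induces a pure
symplectomorphism $h''$. It fixes all $pz$ points over the isolated fixed points
of $h'$, and it fixes no point over $C_1$. Finally, $M''$ is connected. Otherwise
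it would consist of $p$ copies of $M'$. Each copy would contain a fixed point of
$h''$ and so be invariant, and then $h''$ would fix the points over $C_1$. Thus
$(M'',h'')$ is the required pair.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}:}

\vspace{2mm}

The minimal resolution of a Du Val point has trivial canonical bundle, and its
boundary has $H^1(\,\cdot\,;\Z)=0$. So the trivialization of $K_Y$ extends over
the exceptional sets, and $\tilde{Y}$ is Calabi-Yau. Note also that
$H^*(|X|;\Q)=H^*(|Y|;\Q)^{\Z_n}$ and $b_1(\tilde{Y})=b_1(Y)\geq b_1(X)$.

Assume for now that $b_1(\tilde{Y})>0$. By Lemma \ref{l:torus} there are no
exceptional spheres, so $Y=\tilde{Y}$ and every $H_j$ is trivial. By Theorem
\ref{t:cover}(2), for each prime $p$ dividing $n$ the element $g^{n/p}$ is pure.
There are two cases.

\vspace{2mm}

{\bf Case (1): $X$ has no isolated singular point.} Each component of
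$\pi^{-1}(\Sigma_i)$ is fixed by a subgroup of prime order. By Proposition
\ref{p:fix} it is a torus of self-intersection zero, and hence so is $\Sigma_i$.
Every element of $\Z_n$, including the identity, then has Lefschetz number zero.
Averaging gives $\chi(|X|)=0$, and in particular $b_1(X)>0$.

To construct the torus bundle, we first make $W:=|X|$ a symplectic manifold for
which $\pi$ is pseudoholomorphic. The normal bundle of
$C:=\bigcup_i\pi^{-1}(\Sigma_i)$ has degree zero on each component, so it has an
invariant flat unitary connection. By the equivariant symplectic neighborhood
theorem, a neighborhood of $C$ is a flat disc bundle. Locally it is the
symplectic product of an open subset of $C$ and a disc $\{|w|<\epsilon\}$, and
both the transition maps and $\Z_n$ act on $w$ by constant rotations. Choose an
invariant compatible $J$ on $Y$ which is a product in these charts, and standard
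on the discs. Use $w^{m_i}$ as the normal coordinate along $\Sigma_i$. Then $W$ is
a smooth manifold, $J$ descends to it, the $\Sigma_i$ become $J$-holomorphic tori
$B_i$, and $\pi:Y\to W$ is smooth and $J$-holomorphic. On each quotient disc,
replace the area form by a smooth rotation-invariant one which agrees with it
near the boundary. This gives a symplectic form on $W$ compatible with $J$.

The ramification formula gives $c_1(K_W)=-\sum_i(1-1/m_i)B_i$. So (B) applies to
$W$, and $c_1(K_W)^2=0=\chi(W)$. An $\s^2$-bundle over a surface of genus
$\gamma$, blown up $k$ times, has $c_1^2=8-8\gamma-k$ and $\chi=4-4\gamma+k$.
Hence $W$ is an $\s^2$-bundle over $T^2$. By (D) there is a fibration
$f:W\to T^2$ by $J$-holomorphic spheres.

We claim that each $B_i$ is transverse to all the fibers. The local degree of
$f|_{B_i}$ at a point is the local intersection number of $B_i$ with the fiber
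through that point. It is positive, and it equals $1$ only at a transverse
intersection. So $f|_{B_i}$ is a map of tori of positive degree. Such a map lifts
to a map of degree one onto a finite cover of the target. The local degrees of
the lift over each point add up to $1$, so all local degrees equal $1$. This
proves the claim.

Consequently $f\circ\pi:Y\to T^2$ is a submersion, along $C$ as well as away from
it. Its fibers are $J$-holomorphic, hence symplectic. Their normal bundles are
trivial, so their components are tori by adjunction. The space of these
components is a connected finite cover of $T^2$, hence a torus, and $Y$ is a
$T^2$-bundle over it with symplectic fibers.

\vspace{2mm}

{\bf Case (2): $X$ has an isolated singular point.} Then some subgroup $P$ of
prime order $p$ has an isolated fixed point. By Proposition \ref{p:fix},
$b_1(Y)=4$ and $H^1(Y;\Q)^P=0$, so $b_1(X)=0$. Moreover, the number of points in
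$\Fix P$ is a power of $p$. Any subgroup of a different prime order permutes
these points, and so fixes one of them. That point lies over some $q_j$, so it is
an isolated fixed point of this subgroup too.

Thus the second part of Proposition \ref{p:fix} applies to every subgroup of
prime order. The prime factors of $n$ therefore lie in $\{3,5\}$, and no
nontrivial subgroup of $\Z_n$ fixes a nonzero vector in $H^1(Y;\Q)\cong\Q^4$. So
the eigenvalues of $g$ on this space are primitive $n$-th roots of unity, and
Euler's function satisfies $\varphi(n)\leq 4$. It follows that $n=3$ or $5$, and
that $P=\Z_n$. Hence the singular set of $X$ is as in (a) or (b), and $Y$ is a
rational homology $T^4$ by (C).

\vspace{2mm}

We now drop the assumption $b_1(\tilde{Y})>0$. If $b_1(X)>0$, the assumption
holds and Case (2) is impossible, so Case (1) proves part (1). If $b_1(X)=0$, Case
(1) is impossible. By (C), either $\tilde{Y}$ is an integral homology $K3$
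surface or we are in Case (2).

It remains to check that the singular sets (a) and (b) do lead to Case (2). For
these, $Y$ is smooth and $n=3$ or $5$ respectively. Averaging over $\Z_n$ gives
$$
n\,\Sign(|X|)=\Sign(Y)+\sum_{h\neq 1}\Sign(h).
$$
By (E), the sum is $-2\cdot 9\cdot\frac13=-6$ for (a), and it is
$-5\sum_{k=1}^4\cot\frac{k\pi}{5}\cot\frac{2k\pi}{5}=0$ for (b). Either way $n$
divides $\Sign(Y)$. So $\Sign(Y)\neq -16$, and $b_1(Y)>0$ by (C). \qed

\section{The preimage of a singular surface}

The count of components in \cite[Theorem 1.1(3)]{C3} presupposes that $\theta$ has
an $n$-th root on a whole tubular neighborhood of $\Sigma_i$. This can fail when
$\Sigma_i$ has positive genus. Our example comes from a non-symplectic
automorphism of order four of a $K3$ surface; see \cite{ArS} for a systematic
study of such automorphisms.

\begin{example}\label{e:count}
In the weighted projective space $\P(1,1,2,4)$, consider
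$$
Y=\{y^2=t^4+x_0^8+x_1^8\},\qquad \tau[x_0,x_1,t,y]=[x_0,-x_1,it,-y].
$$
Then $Y$ is a $K3$ surface with two $A_1$ points $[0,0,1,\pm1]$. The automorphism
$\tau$ has order $4$ and multiplies the residue $2$-form by $i$. With an invariant
K\"ahler form, $X:=Y/\langle\tau\rangle$ is a symplectic orbifold with
$c_1(K_X)=0$ and $b_1(X)=0$.

The fixed set of $\tau^2$ consists of the two $A_1$ points and the connected curve
$C=\{t=0\}$ of genus $3$. A fixed point of $\tau$ on $C$ would have $x_0x_1=0$ and
$y=0$, which the equation forbids. So $\Sigma:=C/\tau$ is an embedded singular
surface of genus $2$, with isotropy of order $2$. Both $A_1$ points are fixed by
$\tau$. In the chart $t=1$, the isotropy group of their images is generated by
$(x_0,x_1)\mapsto(\lambda x_0,-\lambda x_1)$, where $\lambda^2=-i$. This group
acts freely off the origin, and the determinant of the generator is $i$. Hence
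$X$ satisfies (i)--(iii) with $n=4$, and $Y\to X$ is a cover as in Theorem
\ref{t:cover}. The preimage of $\Sigma$ is connected, although $n/2=2$.

No other choice of cover helps. For any cover as in Theorem \ref{t:cover}, $s^n$
descends to a section $\theta$ of $K_X^n$, and $s$ identifies the cover with the
set of $n$-th roots of $\theta$. Since $H^1(|X|;\Z)=0$, the ratio of two such
sections $\theta$ has an $n$-th root, so the cover is unique.
\end{example}

\begin{remark}\label{r:count}
If $b_1(X)>0$, the cover can be chosen so that each $\pi^{-1}(\Sigma_i)$ has
$n/m_i$ components. Let $d_i$ be the degree of $f|_{B_i}$ in Case (1). Adjunction
for a fiber of $f$ gives $\sum_i d_i(1-1/m_i)=2$. So the isotropy orders met by a
fiber are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. In each case the $B_i$
with $m_i<n$ are sections of $f$, and their numbers $n/m_i$ are pairwise coprime.
The covering of such a $\Sigma_i$ is classified by an element of
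$H^1(T^2;\Z_{n/m_i})$. Multiplying $\theta$ by $\psi\circ f$, where
$\psi:T^2\to\s^1$, shifts this element by the class of $\psi$. By the Chinese
remainder theorem, one choice of $\psi$ makes all these coverings trivial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ArS} M. Artebani and A. Sarti, {\em Symmetries of order four on K3
surfaces}, J. Math. Soc. Japan {\bf 67} (2015), 503--533.

\bibitem{AS} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators.
III}, Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem{Ba} S. Bauer, {\em Almost complex $4$-manifolds with vanishing first
Chern class}, J. Differential Geom. {\bf 79} (2008), 25--32.

\bibitem{Bl} R. Blache, {\em The structure of l.c. surfaces of Kodaira dimension
zero. I}, J. Algebraic Geom. {\bf 4} (1995), 137--179.

\bibitem{C1} W. Chen, {\em Resolving symplectic orbifolds with applications to
finite group actions}, J. G\"okova Geom. Topol. {\bf 12} (2018), 1--39.

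\bibitem{C2} W. Chen, {\em Finite group actions on symplectic Calabi-Yau
$4$-manifolds with $b_1>0$}, arXiv:2002.12849.

\bibitem{C3} W. Chen, {\em On a class of symplectic $4$-orbifolds with vanishing
canonical class}, arXiv:2005.04688.

\bibitem{FV} S. Friedl and S. Vidussi, {\em On the topology of symplectic
Calabi-Yau $4$-manifolds}, J. Topol. {\bf 6} (2013), 945--954.

\bibitem{JP} W. Jo and J. Park, {\em Topology of symplectic $4$-orbifolds with
vanishing canonical class}, arXiv:2611.36363.

\bibitem{Li} T.-J. Li, {\em Quaternionic bundles and Betti numbers of symplectic
$4$-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006), Art. ID
37385.

\bibitem{Liu} A.-K. Liu, {\em Some new applications of general wall crossing
formula, Gompf's conjecture and its applications}, Math. Res. Lett. {\bf 3}
(1996), 569--585.

\bibitem{McD} D. McDuff, {\em The structure of rational and ruled symplectic
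$4$-manifolds}, J. Amer. Math. Soc. {\bf 3} (1990), 679--712.

\bibitem{OO} H. Ohta and K. Ono, {\em Notes on symplectic $4$-manifolds with
$b_2^+=1$. II}, Internat. J. Math. {\bf 7} (1996), 755--770.

\bibitem{RS} D. Ruberman and S. Strle, {\em Mod $2$ Seiberg-Witten invariants of
homology tori}, Math. Res. Lett. {\bf 7} (2000), 789--799.

\bibitem{W} C. Wendl, {\em Holomorphic Curves in Low Dimensions}, Lecture Notes in
Math. {\bf 2216}, Springer, 2018.

\bibitem{Z} D.-Q. Zhang, {\em Logarithmic Enriques surfaces}, J. Math. Kyoto Univ.
{\bf 31} (1991), 419--466.

\end{thebibliography}

\end{document}
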